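# Two–instanton effects on Wilson–loop correlators: a rising total cross section from overlapping pseudoparticles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Euclidean correlator of two Wilson loops at relative angle $\theta$ is studied in the Instanton Liquid Model at second order in the density, with full path ordering in the field of two overlapping pseudoparticles. The result is finite. Its double poles at $\theta=0,\pi$ are found for any $N_c$, and they have a $C$–odd part for $N_c\ge3$. At leading order in $1/N_c$ the two–instanton term is reduced to quadratures for all $\theta$ and continued to high energy. In the leading–logarithm approximation it gives a total cross section $B\log^2 s$, instead of the expected constant. The coefficient $B$ is given explicitly and is positive for identical dipoles.

## 1. Introduction

Instantons [1] are among the few nonperturbative gauge fields for which analytic calculations can be done. The *Instanton Liquid Model* (ILM) [2] builds a picture of the QCD vacuum on them, and one may ask what this picture implies for *soft* high–energy scattering. The amplitudes for such processes follow from the correlation function of two Wilson loops [3], which can be computed in Euclidean space and then continued in the angle $\theta$ between the loops [4].

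The one–instanton term was first studied by Shuryak and Zahed [5]. Giordano and Meggiolaro [6] obtained a finite expression for it, of the form $K/\sin\theta$. They observed that it gives zero total cross section, and that it lacks the $C$–odd part seen on the lattice [7]. They also pointed out that no analytic expression was known for the two–instanton term, which was expected to give a constant cross section.

This expectation comes from squaring a one–instanton amplitude [5, 8], so that the two pseudoparticles act separately. Instanton–induced cross sections that grow with energy have been obtained by adding the production of real gluons [9, 10]. Recent accounts of Wilson loops in the ILM [11] still use the exponentiated one–instanton result. A $\log^2 s$ law has been inferred from fits to the lattice correlator [12], and from the QCD spectrum under analyticity assumptions [13]. None of the analytic models examined in Ref. [12] produced it.

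In this paper we treat the second order in the density without neglecting the overlap of the two fields. We find that the overlap changes the high–energy behaviour. At large $N_c$ the classical ensemble alone gives a leading term $B\log^2 s$, with $B$ given in Eq. (4.14).

The paper is organised as follows. In Section 2 we set up the density expansion and show that the second order is finite. In Section 3 we compute its leading singularities in $\theta$ for any $N_c$. In Section 4 we derive the large–$N_c$ expression for all $\theta$ and its high–energy limit. Section 5 contains our conclusions and the limitations of the result. The estimates used in the text are proved in the Appendices.

## 2. Wilson loops in the ILM beyond the one–instanton approximation

The gauge field is the sum of instantons and anti–instantons of radius $\rho$ in singular gauge. Their centres are independent and uniform, with total density $n$. The two species are equally likely, and the colour orientations $U$ are Haar distributed. A repulsive core is discussed at the end of Section 4. We set $\rho=1$, and $\lesssim$ denotes an inequality up to a constant factor.

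Loop $i=1,2$ consists of an infinite quark line $(+)$ and an infinite antiquark line $(-)$, parallel to the longitudinal $(x_3,x_4)$ plane. The lines have transverse positions $\vec z_\perp\pm\vec R_{1\perp}/2$ and $\pm\vec R_{2\perp}/2$, and the loops form an angle $\theta\in(0,\pi)$. As in Ref. [6], the links at infinity are dropped. If $\mathcal W_i$ is the normalised trace of the holonomy, then [3, 4]

$$
\mathcal C_E(\theta)=\frac{\langle\mathcal W_1\mathcal W_2\rangle}{\langle\mathcal W_1\rangle\langle\mathcal W_2\rangle}-1,\qquad
\sigma_{\rm tot}\simeq-2\int d^2z_\perp\,{\rm Re}\,\mathcal C_E ,
\tag{2.1}
$$

where in the second formula $\theta$ is continued so that $s=2m_0^2(1+\cos\theta)$ is large, $m_0$ being the meson mass.

Write the position relative to a centre as $x=x_4-i\vec x\cdot\vec\sigma$, with $\bar x=x^\dagger$. Parallel transport obeys $dW=\mathcal AW$. For one species $\mathcal A$ is the traceless part of $\psi\,dx\,\bar x$, and for the other it is the traceless part of $\psi\,d\bar x\,x$, where

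$$
\psi=\frac1{x^2(x^2+1)} .
\tag{2.2}
$$

Draw any axis through the centre in the longitudinal plane, and let a Wilson line form an angle $\phi$ with it. Let $t$ be the coordinate along the line and $\lambda$ that of the centre along the axis, both measured from their crossing point. Let $r=x_1+ix_2$. For the first species, up to a constant colour rotation,

$$
\mathcal A=i\psi\begin{pmatrix}\lambda\sin\phi&e^{-i\phi}\bar r\\ e^{i\phi}r&-\lambda\sin\phi\end{pmatrix}dt,\qquad
x^2=t^2-2t\lambda\cos\phi+\lambda^2+|r|^2 .
\tag{2.3}
$$

For the second species, conjugation by $\sigma_2$ gives the same formula with $r\leftrightarrow\bar r$. The matrix does not depend on $t$, so the transporter along a segment is an ordinary exponential. With $y=\lambda\sin\phi$ and $\varrho^2=y^2+|r|^2$, it is determined by

$$
\int\psi\,dt=\frac1\varrho\arctan\frac{t-\lambda\cos\phi}{\varrho}-\frac1{\sqrt{\varrho^2+1}}\arctan\frac{t-\lambda\cos\phi}{\sqrt{\varrho^2+1}} .
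\tag{2.4}
$$

A whole line gives a rotation by the angle $\beta=\pi(1-\varrho/\sqrt{\varrho^2+1})$ [14]. Define the unit four–vector $q=(\cos\beta,\hat n\sin\beta)$, with $\hat n=({\rm Re}\,r,{\rm Im}\,r,y)/\varrho$. In the field of a single pseudoparticle $a$,

$$
\mathcal W_i(a)=1-\frac2{N_c}\Delta_i(a),\qquad\Delta_i=1-q_{i+}\cdot q_{i-} .
\tag{2.5}
$$

Let $\int_a$ denote integration over the centre together with the average over the species. For an observable equal to 1 in the absence of pseudoparticles, the expansion in powers of $n$ is

$$
\langle\mathcal O\rangle=1+n\int_a[\mathcal O(a)-1]+\frac{n^2}2\int_a\int_b\langle\mathcal O(a,b)-\mathcal O(a)-\mathcal O(b)+1\rangle_U+\dots
$$

We apply this to the three averages in Eq. (2.1), and define

$$
\begin{aligned}
\mathcal D_i(a)&=\mathcal W_i(a)-1,\\
\mathcal D_i(a,b)&=\mathcal W_i(a,b)-\mathcal W_i(a)-\mathcal W_i(b)+1,\\
\Gamma_i(a,b)&=\langle\mathcal W_i(a,b)\rangle_U-\mathcal W_i(a)\mathcal W_i(b).
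\end{aligned}
$$

Taking the ratio, we find

$$
\mathcal C_E=n\int_a\mathcal D_1(a)\mathcal D_2(a)+n^2\int_a\int_b\big[\Gamma_1(a,b)\mathcal D_2(a)+(1\leftrightarrow2)\big]+\mathcal C^{(2)}+\dots,
\tag{2.6}
$$

$$
\mathcal C^{(2)}(\theta)=\frac{n^2}2\int_a\int_b\langle\mathcal D_1(a,b)\,\mathcal D_2(a,b)\rangle_U .
\tag{2.7}
$$

As longitudinal coordinates of a centre we use its signed distances $y_1,y_2$ from the two loops, so that $d^4a=d^2a_\perp\,dy_1dy_2/\sin\theta$. Both $\mathcal D_i(a)$ and $\int_b\Gamma_i(a,b)$ depend only on $a_\perp$ and $y_i$. Hence

$$
\mathcal C_E=\frac{K+K'}{\sin\theta}+\mathcal C^{(2)}(\theta)+\dots,\qquad
K=\frac{4nF}{N_c^2},\quad F=\int d^2a_\perp dy_1dy_2\,\Delta_1\Delta_2 .
\tag{2.8}
$$

Here $K$ is the result of Ref. [6], and $K'=O(n^2)$ is independent of $\theta$. All the new angular dependence is in $\mathcal C^{(2)}$.

Let $d_a$ be one plus the distance of $a$ from the axis of the loop in question. In Appendix A we show that $K'$ is finite and that

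$$
|\mathcal D_i(a,b)|\lesssim d_a^{-3}d_b^{-3},
\tag{2.9}
$$

however strongly the two fields overlap. The integral (2.7) therefore converges absolutely, and so does its integral over $\vec z_\perp$.

## 3. Wilson–loop correlation function at small angles and the $C$–odd contribution

Let $\theta\to0$ with $y_1,y_2$ and the transverse positions of both pseudoparticles fixed. Except on a set of measure zero, their separation along the loops grows as $1/\theta$. They then act one after the other, in the same order on both loops. By Eq. (2.9) and dominated convergence, the limit of $\sin^2\theta\,\mathcal C^{(2)}$ can be taken under the integral sign.

If $a$ acts first, $N_c\mathcal D_i(a,b)\to{\rm Tr}(A_iUB_iU^\dagger)$, where

$$
A_i=W_{i+}(a)W_{i-}^\dagger(a)-1,\qquad B_i=W_{i-}^\dagger(b)W_{i+}(b)-1 .
$$

Splitting these matrices into singlet and adjoint parts gives

$$
N_c^2\langle\mathcal D_1\mathcal D_2\rangle_U\to\frac{{\rm Tr}A_1\,{\rm Tr}A_2\,{\rm Tr}B_1\,{\rm Tr}B_2}{N_c^2}+\frac{S(A)\,S(B)}{N_c^2-1},
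\tag{3.1}
$$

with $S(A)={\rm Tr}A_1A_2-{\rm Tr}A_1{\rm Tr}A_2/N_c$.

The remaining algebra is that of Appendix B of Ref. [6]. The nonzero $2\times2$ blocks of $A_i$ and $B_i$ are $-\Delta_i+i(\vec e_i\mp\vec m_i)\cdot\vec\sigma$, where

$$
\vec e=q_-^0\vec q_+-q_+^0\vec q_-,\qquad\vec m=\vec q_-\times\vec q_+ .
$$

Changing the species reverses $\vec e$ and preserves $\vec m$, up to a colour rotation. After the species average, $S(A)$ and $S(B)$ thus have the same form,

$$
2(1-2/N_c)\Delta_1\Delta_2-2(\vec e_1\cdot\vec e_2+\vec m_1\cdot\vec m_2).
$$

The order of $a$ and $b$ no longer matters, and the integral factorises. Define

$$
H=\int d^2a_\perp dy_1dy_2\,(\vec e_1\cdot\vec e_2+\vec m_1\cdot\vec m_2).
\tag{3.2}
$$

The limit $\theta\to\pi$ amounts to exchanging quark and antiquark in loop 2, which preserves $F$ and reverses $H$. We obtain

$$
\lim_{\theta\to0,\pi}\sin^2\theta\;\mathcal C^{(2)}(\theta)=\frac{K^2}2+\frac{2n^2}{N_c^2(N_c^2-1)}\left[\Big(1-\frac2{N_c}\Big)F\mp H\right]^2,
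\tag{3.3}
$$

with the upper sign at $\theta=0$.

By crossing symmetry [15], $C$–odd exchange corresponds to the part of $\mathcal C_E$ that is odd under $\theta\to\pi-\theta$. At order $n^2$,

$$
\frac{\mathcal C_E(\theta)-\mathcal C_E(\pi-\theta)}2\;\underset{\theta\to0}{\simeq}\;-\frac{4(N_c-2)}{N_c^3(N_c^2-1)}\,\frac{n^2FH}{\theta^2}.
\tag{3.4}
$$

This vanishes for $N_c=2$, as it must. For $N_c=3$ it equals $-n^2FH/(54\theta^2)$.

The coefficient is not identically zero. We have $F>0$, and for identical dipoles at $\vec z_\perp=0$,

$$
H=\int d^2a_\perp\Big(\big|\textstyle\int\vec e\,dy\big|^2+\big|\int\vec m\,dy\big|^2\Big)>0,
$$

since far from the dipole the transverse part of $\int\vec e\,dy$ behaves as $\pi(r_+/|r_+|^2-r_-/|r_-|^2)$.

Dorokhov and Cherednikov [8] found an analogous interference term in quark–quark scattering by squaring the one–instanton amplitude. Equation (3.3) is the counterpart for the loop correlator, and its derivation shows that overlap does not affect the double poles. At finite angles this argument fails, and the overlap has to be kept.

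## 4. High–energy dipole–dipole scattering and the Wilson–loop correlation function at large $N_c$

At large $N_c$ the subgroups occupied by two pseudoparticles almost commute. This is the basis of the planar expansion of Diakonov, Petrov and Pobylitsa [16], and here it allows us to carry out the path ordering.

Let $V$ be the upper–left $2\times2$ block of $U_a^\dagger U_b$. Expanded in the fields, $N_c\mathcal D(a,b)$ is a sum of cyclic words containing both $\mathcal A_a$ and $\mathcal A_b$, and it depends on colour only through $V$. A word with $k$ runs of each letter has degree $2k$ in $V,V^\dagger$.

The words with $k=1$ have the form ${\rm tr}(X_aVX_bV^\dagger)$. We sum the tensors $X_a\otimes X_b$ at fixed starting points $p,p'$ of the two runs. This gives the $4\times4$ matrix

$$
G=\oint_p\oint_{p'}W_a(p',p)\mathcal A_a(p)\otimes W_b(p,p')\mathcal A_b(p').
\tag{4.1}
$$

Here $W_a(p',p)$ is the $2\times2$ transporter from $p$ forward along the loop to $p'$, in the field of $a$ alone. It is known from Eqs. (2.3) and (2.4).

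Since $\oint\|\mathcal A_a\|\lesssim d_a^{-2}$, the words with $k\ge2$ sum to $O(\|V\|^4d_a^{-4}d_b^{-4})$. Equation (2.9) then implies $\|G\|\lesssim d_a^{-3}d_b^{-3}$. To leading order the entries of $V$ have the moments of independent complex Gaussians of variance $1/N_c$. The two Wick contractions give

$$
\mathcal C^{(2)}(\theta)=\frac{n^2}{2N_c^4}\int_a\int_b(G_1,G_2)+O\Big(\frac{n^2}{N_c^5}\Big),\qquad
(G_1,G_2)\equiv{\rm Tr}\,G_1G_2+{\rm Tr}\,G_1\,{\rm Tr}\,G_2 .
\tag{4.2}
$$

This is the two–instanton term for every $\theta\in(0,\pi)$, overlap included. Without overlap $G_i=A_i\otimes B_i$, and one recovers the large–$N_c$ limit of Eq. (3.3). From now on we keep only the leading term of Eq. (4.2).

To continue in $\theta$, take the axis of Eq. (2.3) through both centres, so that $\lambda_b=\lambda_a+\ell$ with $\ell>0$. The loops form angles $\phi$ and $\phi-\theta$ with it. The longitudinal measure is $\ell\,d\ell\,d\phi\,dy_1dy_2/\sin\theta$, where $y_{1,2}$ refer to $a$. Each $G_i$ depends on only one of the $y$'s, so we define

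$$
f_i(\ell,\phi)=\int dy_i\,G_i=|\sin\phi|\int d\lambda_a\,G_i .
$$

Exchanging $a$ and $b$ shifts $\phi$ by $\pi$, so we may restrict to $0<\phi<\pi$ and drop the factor $1/2$. Shifting $\phi$ by $\pi$ in Eq. (2.3) reverses a line. Hence $f_2(\phi)=f_{\bar2}(\phi+\pi)$, where $\bar2$ is loop 2 with quark and antiquark exchanged. With an overline denoting the average over the four species assignments,

$$
\mathcal C^{(2)}=\frac{n^2}{N_c^4}\int d^2a_\perp d^2b_\perp\;\overline{c(\theta)},
\tag{4.3}
$$

$$
c(\theta)=\frac1{\sin\theta}\int_0^\infty\!\ell\,d\ell\left[\int_0^\theta\!d\phi\,\big(f_1(\phi),f_{\bar2}(\phi-\theta+\pi)\big)+\int_\theta^\pi\!d\phi\,\big(f_1(\phi),f_2(\phi-\theta)\big)\right].
\tag{4.4}
$$

Fix $a_\perp$ and $b_\perp$ away from the four lines. In Appendix B.1 we show that $f_i$ extends analytically to $0<{\rm Re}\,\phi<\pi$. In any closed substrip, with $E=e^{|{\rm Im}\,\phi|}$, its matrix elements satisfy

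$$
|f^{\rm lead}|\lesssim\frac{E^2}{(1+E\ell)(1+\ell)^{3/2}},\qquad
|f^{\rm other}|\lesssim\frac{E\,(1+\ell^{-1/4})}{(1+\ell)^{3/2}} .
\tag{4.5}
$$

The leading element is $f_{21,21}$ for ${\rm Im}\,\phi<0$ and $f_{12,12}$ for ${\rm Im}\,\phi>0$, the two index pairs referring to $a$ and $b$. For real $\phi$, the bound on $G$ gives $\|f\|\lesssim(1+\ell|\sin\phi|)^{-3}$.

Now let $\theta=\theta_0-i\chi$, with $0<\theta_0<\pi$ and $\chi>0$. In Eq. (4.4) we use the contours

$$
0\to\tfrac{\theta_0}2\to\tfrac{\theta_0}2-i\chi\to\theta,\qquad
\theta\to\tfrac{\pi+\theta_0}2-i\chi\to\tfrac{\pi+\theta_0}2\to\pi .
$$

On them every angular argument is either real or in a closed substrip. The integrals converge locally uniformly in $\theta$ and define the analytic continuation of $c$.

For large $\chi$ we have $s\simeq m_0^2e^{\chi+i\theta_0}$. We take $\chi\to\infty$ at fixed $\theta_0$, which may be arbitrarily small. Keeping $s$ off the real axis is the usual way of smearing a cross section over energy [17]. The leading term will not depend on $\theta_0$.

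On the horizontal segments one angle is real, and the bounds above give a contribution $O(1)$ to $c$. On the vertical segments put ${\rm Im}\,\phi=-\eta$, so that $E_1=e^\eta$ and $E_2=e^{\chi-\eta}$. The nonleading elements pair only with one another and contribute $O(\chi)$. The remaining product obeys

$$
e^{-\chi}\ell^2\,|f_1^{\rm lead}f_2^{\rm lead}|\lesssim\frac{E_1\ell}{1+E_1\ell}\;\frac{E_2\ell}{1+E_2\ell}\;\frac1{(1+\ell)^3}.
\tag{4.6}
$$

In the variables $\eta$ and $\log\ell$ this is bounded, and it decays exponentially outside the triangle

$$
0<\log(1/\ell)<\min(\eta,\chi-\eta),
\tag{4.7}
$$

whose area is $\chi^2/4$. Up to $o(\chi^2)$, we therefore need $f_{21,21}$ only in the limit $\ell\to0$, $E\ell\to\infty$.

In this limit the lines become light–like. Put $\lambda_a=-\xi\ell$, $\lambda_b=(1-\xi)\ell$ and $\zeta=2t\ell\cos\phi$. The variable $\zeta$ runs upwards through the origin of the complex plane. Equation (2.3) becomes

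$$
\mathcal A\to\frac12\begin{pmatrix}1&0\\2ir/\lambda&-1\end{pmatrix}d\log\frac{x^2+1}{x^2},\qquad
x_a^2=|r_a|^2+\xi\zeta,\quad x_b^2=|r_b|^2-(1-\xi)\zeta .
\tag{4.8}
$$

The transporter from $t=-\infty$ to a point $p$ is

$$
W(p)=\begin{pmatrix}1/\mu&0\\2i\nu/\lambda&\mu\end{pmatrix},\qquad
\mu=\sqrt{\frac{x^2}{x^2+1}},\quad\nu=\frac r{2\sqrt{x^2(x^2+1)}},
\tag{4.9}
$$

with cuts on $-1\le x^2\le0$. It returns to the identity at $t=+\infty$. Each pseudoparticle alone thus has trivial holonomy, and whatever survives in $G$ is due entirely to the overlap.

For any two points of the loop we now have $W(p',p)=W(p')W(p)^{-1}$. Its $21$ element is

$$
\frac{2i}\lambda\,[\nu(p')\mu(p)-\mu(p')\nu(p)] .
$$

We insert this in Eq. (4.1), using $W(p',p)\mathcal A(p)=-d_pW(p',p)$. The double integral factorises into the periods

$$
[X,Y]=\int_+X\,dY-\int_-X\,dY=-[Y,X].
$$

The four resulting terms are equal in pairs, and

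$$
G_{21,21}\to\frac{8\,Q(\xi)}{\xi(1-\xi)\,\ell^2},\qquad
Q=[\mu_a,\mu_b][\nu_a,\nu_b]-[\mu_a,\nu_b][\nu_a,\mu_b].
\tag{4.10}
$$

For $\xi\notin[0,1]$ both cuts lie on the same side of the contour, so $Q=0$. For $0<\xi<1$ the loop passes between the two pseudoparticles, and the periods are complete elliptic integrals. Integrating over $\xi$, as justified in Appendix B.1, we get

$$
f_{21,21}\to\frac{4\sin\phi}{\ell}\,P,\qquad
P(a_\perp,b_\perp)=2\int_0^1\frac{Q(\xi)\,d\xi}{\xi(1-\xi)} .
\tag{4.11}
$$

Since $Q$ is quadratic in the periods, $P_{\bar2}=P_2$. For real $\phi$ each factor in Eq. (4.1) is a real quaternion, for which $X_{12}=-X_{21}^*$. By analyticity, $f_{12,12}(\phi)=f_{21,21}(\phi^*)^*$.

On the second vertical segment the integrand of Eq. (4.4) therefore tends to

$$
16P_1P_2^*\,\frac{\sin\phi\,\sin(\phi-\theta)}{\ell^2}\simeq\frac{4e^{i\theta}}{\ell^2}\,P_1P_2^*,
$$

with $d\phi=i|d\eta|$. On the first one both the integrand and $d\phi$ have the opposite sign, so the two contributions add. Multiplying by the area of the triangle and dividing by $\sin\theta\simeq e^{i\theta}/2i$, we find

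$$
c(\theta_0-i\chi)=-4\chi^2P_1P_2^*+o(\chi^2).
\tag{4.12}
$$

This holds uniformly when $a_\perp$ and $b_\perp$ range over compact sets that avoid the lines. Appendix B.2 shows that the transverse integrals of the coefficient converge without any cutoff. In the leading–logarithm approximation, in which Eq. (4.12) is used under these integrals,

$$
\mathcal C^{(2)}\simeq-\frac{4n^2}{N_c^4}\,\chi^2\int d^2a_\perp d^2b_\perp\;\overline{P_1P_2^*}\,.
\tag{4.13}
$$

The right–hand side is real, because changing both species conjugates $P$.

After integration over $\vec z_\perp$, the two dipoles are linked only through the transverse separation $\vec\delta$ of the pair. Let $I_i(\vec\delta)=\int d^2b_\perp\,P_i(b_\perp+\vec\delta,b_\perp)$. Restoring $\rho$ in the prefactor, we arrive at our main result:

$$
\boxed{\;\sigma_{\rm tot}\simeq B\log^2\frac s{m_0^2},\qquad
B=\frac{8\,n^2\rho^{10}}{N_c^4}\int d^2\delta\;\overline{I_1(\vec\delta)\,I_2(\vec\delta)^*}\;}
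\tag{4.14}
$$

For identical dipoles the integrand is a modulus squared. It is not identically zero, since for an instanton–anti–instanton pair Appendix B.2 gives

$$
I(\vec\delta)\underset{|\vec\delta|\to\infty}{\simeq}\pi^2J(R)\,\frac{R^2}{|\vec\delta|^4},\qquad J(R)>0,\quad J(0)=\frac\pi3,
\tag{4.15}
$$

where $R$ is the dipole size. Hence $B>0$.

For mesons, each $I_i$ is replaced by its average with the squared wave function. The tail (4.15) has the same sign for every size and orientation of the dipole. So $B>0$ also for identical mesons with wave functions of bounded support.

The result survives a repulsive core. Suppose that the centres have a bounded, piecewise continuous pair distribution $g(|a-b|)$, independent of colour and equal to 1 beyond some distance. Then $g$ multiplies the integrand of Eq. (2.7). In all the other new terms of order $n^2$, at least one loop feels only one pseudoparticle, and these terms are again proportional to $1/\sin\theta$. Since $\ell$ was kept real and the logarithms come from $\ell\to0$, the only change in Eq. (4.14) is a factor $g(|\vec\delta|)$ under the integral. By Eq. (4.15), $B$ remains positive.

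We can now compare with Refs. [5, 8]. When the pseudoparticles act separately, $G$ is built from their complete holonomies, which are trivial throughout the region (4.7). That approximation therefore misses both logarithms. One comes from the longitudinal separation of the pair, and the other from its rapidity relative to the dipoles. No gluons have been added to the classical field, in contrast with Refs. [9, 10].

## 5. Conclusions

We have extended the ILM loop–loop correlator of Ref. [6] to second order in the density. The second order is finite. Its double poles are given by Eq. (3.3) for any $N_c$, and they contain the $C$–odd part that the one–instanton term lacks. At large $N_c$, Eqs. (4.1) and (4.2) supply the missing analytic expression for all angles. Its leading high–energy term is the $B\log^2s$ cross section of Eq. (4.14).

The high–energy result has the following limitations.

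1. Equation (4.12) is derived along rays $\arg s=\theta_0>0$ and at fixed transverse positions. We have shown that its coefficient is integrable, but we have not bounded the remainder uniformly in those positions. Nor have we excluded oscillating terms exactly on the real $s$ axis.
2. The expansions in $n$ and $1/N_c$ are made before $s\to\infty$, and higher orders may grow faster. They must eventually matter, since Eq. (4.13) grows at fixed impact parameter. The mechanism thus differs from the expanding disc of Refs. [12, 13], and our $B$ depends on the dipole sizes.
3. The effect comes from overlapping fields, and we have derived it for their linear superposition. Another ansatz for the overlap could modify it.

We have not evaluated $H$ or $B$ numerically, and we make no claim that they account for the lattice data or for measured cross sections. The real–angle formulas (3.3) and (4.2) do not rely on the high–energy limit, and they are the natural starting point for a new comparison with the lattice.

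## Appendix A. Convergence of the integrals over the pseudoparticle positions

Measure $t$ from the point of closest approach. From $\|\mathcal A\|=\varrho\,\psi\,|dt|$ we have

$$
\int\|\mathcal A\|\lesssim d^{-2},\qquad\int(1+t^2)\|\mathcal A\|\lesssim1,\qquad\int_{|t|>\tau}\|\mathcal A\|\lesssim\frac d{\tau^3}.
\tag{A.1}
$$

For large $d$ we also have $\|\mathcal A/dt\|\lesssim d^{-3}$ and $\int\|\mathcal A_+-\mathcal A_-\|\lesssim d^{-3}$. The loop holonomy $w_a$ therefore obeys $\|w_a-1\|\lesssim d_a^{-3}$, and $|\mathcal D(a)|\lesssim d_a^{-6}$.

Let $d_b\ge d_a$. We may take $d_b$ large, since otherwise Eq. (2.9) is trivial. Put $t=0$ at the closest approach to $a$. Let $\Omega(t)$ be the transporter from $0$ to $t$ along the quark line in the field of $b$, so that $\|\Omega-1\|\lesssim|t|d_b^{-3}$. Gauge transforming both lines with $\Omega$ leaves $\mathcal W(a,b)$ unchanged. The field becomes $\mathcal A_a+\mathcal E$, where

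$$
\mathcal E=(\Omega^{-1}\mathcal A_a\Omega-\mathcal A_a)+\Omega^{-1}(\mathcal A_b-\mathcal A_{b+})\Omega,\qquad\oint\|\mathcal E\|\lesssim d_b^{-3}.
\tag{A.2}
$$

The holonomy is thus $w_aZ$, with $Z\in SU(N_c)$ and $\|Z-1\|\lesssim d_b^{-3}$. We can write

$$
N_c[\mathcal W(a,b)-\mathcal W(a)]={\rm Tr}\,(w_a-1)(Z-1)+{\rm Tr}\,(Z-1).
$$

Since $|{\rm Tr}(Z-1)|\lesssim\|Z-1\|^2$, Eq. (2.9) follows.

Next, average over the orientation of $b$. The second term of $\mathcal E$ averages to zero, and so does the part of the first term that is linear in $\log\Omega$. By Eq. (A.1), $\oint\|\langle\mathcal E\rangle_U\|\lesssim d_b^{-6}$. Terms of higher order in $\mathcal E$ obey the same bound, so $|\Gamma|\lesssim d_b^{-6}$.

Finally, let $\tau$ be the separation of $a$ and $b$ along the loop. If each field is cut off at the midpoint, they act in sequence and $\Gamma$ vanishes exactly. By unitarity, the second variation of a holonomy in the directions $X,Y$ is bounded by $\oint\|X\|\oint\|Y\|$. Restoring the tails and using Eq. (A.1) then gives $|\Gamma|\lesssim d_a^{-2}d_b|\tau|^{-3}$. The two bounds together yield

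$$
\int d\tau\,|\Gamma|\lesssim d_a^{-2/3}d_b^{-11/3}\qquad(d_b\ge d_a).
$$

Integrating over one pseudoparticle, with the other at distance $d$, leaves $O(d^{-4/3})$. If $d_{1},d_2$ refer to the two loops, then

$$
|K'|\lesssim n^2\int d^2a_\perp dy_1dy_2\,\big(d_1^{-4/3}d_2^{-6}+d_2^{-4/3}d_1^{-6}\big)<\infty .
$$

## Appendix B. Technical details

### B.1 Estimates at complex angle

Let $\epsilon\le{\rm Re}\,\phi\le\pi-\epsilon$, and let all the $|r|$ lie in a compact subset of $(0,\infty)$. Write

$$
x^2=(|t|-|\lambda|)^2+|r|^2+2|t\lambda|(1\mp\cos\phi).
$$

The numbers $1\mp\cos\phi$ have modulus of order $E$, and their argument is at most $\pi-\epsilon$ in absolute value. For each pseudoparticle define

$$
L=1+\lambda^2,\qquad Y=1+E|\lambda|,\qquad T=L/Y,\qquad\omega(t)=(1+|t|/T)^{-1}.
$$

Then $|x^2|$ and $|x^2+1|$ are $\gtrsim L/\omega$. Hence $\psi$ is analytic in $\phi$, and $|\psi|\lesssim\omega^2/L^2$.

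Remove the phases $e^{\pm i\phi}$ in Eq. (2.3) by a diagonal conjugation, and mark the resulting matrices with a hat. Let $h=0$ for diagonal elements and $h=1$ for off–diagonal ones. We have

$$
|\hat{\mathcal A}_h|\lesssim L^{-1}Y^{-h}\,\omega^2\,|dt|/T .
\tag{B.1}
$$

Let $\Psi(t)=\int_{-\infty}^t\psi\,dt'$. Equation (2.4) gives $|\Psi(\infty)|\lesssim Y^{-3}$, and so $Y|\Psi(t)|\lesssim\omega(t)/L+Y^{-2}$. Any transporter along the loop is a product of a bounded number of exponentials containing $\Psi(t)$, $\Psi(t')$ or $\Psi(\infty)$. It follows that

$$
|(\hat W(p',p)-1)_h|\lesssim L^{-1}Y^{-h}\big[\omega(t)+\omega(t')+L/Y^2\big],
\tag{B.2}
$$

where the bracket is bounded.

Now sum the words in $G$ at fixed first and last insertions of $\mathcal A_a$. This gives the equivalent form

$$
G=\oint_p\mathcal A_a(p)\otimes[W_b(p,p)-1]+\oint_p\oint_{p'}\mathcal A_a(p')W_a(p',p)\mathcal A_a(p)\otimes[W_b(p,p')-1],
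$$

where $W_b(p,p)$ goes once around the loop. By symmetry we may assume $Y_a\le Y_b$. Using $\omega_b\le(T_b/|t|)^{1/2}$ in the integrals, we find

$$
|\hat G_{h_ah_b}|\lesssim\frac{Y_a^{-h_a}Y_b^{-h_b}}{L_aL_b}\min\Big\{1,\;\Big(\frac{T_b}{T_a}\Big)^{1/2}+\frac{L_b}{Y_b^2}\Big\}.
$$

Both $T_b/T_a$ and $L_b/Y_b^2$ are at most $L_bY_a/Y_b$. The minimum is therefore $\lesssim(L_bY_a/Y_b)^{1/4}$, and

$$
|\hat G_{h_ah_b}|\lesssim(L_aL_b)^{-3/4}\,Y_a^{-h_a}Y_b^{-h_b}\,(Y_</Y_>)^{1/4}.
\tag{B.3}
$$

Here $<$ and $>$ refer to the smaller and the larger of $|\lambda_a|,|\lambda_b|$.

Since $|\lambda_>|$ is of order $|\lambda_<|+\ell$, we have $L_>^{-3/4}\lesssim(1+\ell)^{-3/2}$. Apart from this factor, $E\int d\lambda_a|\hat G|$ is bounded as follows:

- with no off–diagonal index pair, by $E$;
- with one, by $\ell^{-1/4}\int d\lambda\,|\lambda|^{-3/4}(1+\lambda^2)^{-3/4}\lesssim\ell^{-1/4}$;
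- with two, by $\int_1^\infty dY\,Y^{-3/4}(Y+E\ell)^{-5/4}\lesssim(1+E\ell)^{-1}$.

Restoring the phases multiplies each $21$ pair by $e^{i\phi}$ and each $12$ pair by $e^{-i\phi}$. This proves Eq. (4.5). Analyticity of $f$ follows from the locally uniform convergence of the integrals.

In the limit (4.8), conjugate each field by ${\rm diag}(1,\lambda)$. Its $12$ element is then of relative order $(E\lambda)^{-2}$. By Eq. (B.1) the field converges in $L^1$ as a function of $t\ell|\cos\phi|$, so $G$ converges as stated in Eq. (4.10). Finally, Eq. (B.3) gives $\ell^2|G_{21,21}|\lesssim\xi_<^{-3/4}\xi_>^{-5/4}$, where $\xi_{<,>}=|\lambda_{<,>}|/\ell$. This is integrable in $\xi$, which proves Eq. (4.11).

### B.2 The function $P$

Close the contours around the cut $x_a^2=-v$, with $0<v<1$. Put $\kappa=(1-\xi)/\xi$ and $Dv=dv/\sqrt{v(1-v)}$. On the line $\varepsilon=\pm$, the value of $x_b^2$ on this cut is

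$$
w_\varepsilon(v)=|r_{b\varepsilon}|^2+\kappa\,(|r_{a\varepsilon}|^2+v).
$$

For $X=\mu_b$ or $\nu_b$, the discontinuities of $\mu_a$ and $\nu_a$ give

$$
\int\mu_a\,dX=2i\kappa\int Dv\,v\,X'(w),\qquad\int\nu_a\,dX=-i\kappa\,r_a\int Dv\,X'(w).
$$

Moreover $\mu_b'=k_1/2$ and $\nu_b'=-r_bk_2/4$, with

$$
k_1(w)=\frac1{w^{1/2}(1+w)^{3/2}},\qquad k_2(w)=\frac{1+2w}{w^{3/2}(1+w)^{3/2}} .
$$

Equation (4.11) thus takes the explicit form

$$
P=\frac12\sum_{\varepsilon,\varepsilon'=\pm}\varepsilon\varepsilon'\int_0^\infty\!\kappa\,d\kappa\int\! Dv\,Dv'\,(v'r_{a\varepsilon}-v\,r_{a\varepsilon'})\,r_{b\varepsilon'}\,k_1\big(w_\varepsilon(v)\big)\,k_2\big(w_{\varepsilon'}(v')\big).
\tag{B.4}
$$

For the second species one uses $\bar r$ in place of $r$. By Eq. (4.10), $P$ is symmetric under $a\leftrightarrow b$.

We first consider bounded $r_a,r_b$. We have $|r_b|k_2\le2w^{-1}(1+w)^{-1/2}\le2w^{-5/4}$, and $k_1$ is decreasing. Therefore

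$$
\int\kappa\,d\kappa\;k_1\,|r_b|k_2\lesssim(|r_{a\varepsilon}|^2+v)^{-3/4}(|r_{a\varepsilon'}|^2+v')^{-5/4}.
$$

This gives $|P|\lesssim\sum_\varepsilon|r_{a\varepsilon}|^{-1/2}$, which is locally square integrable.

For large $|r_a|$, write $r_{j\pm}=r_j\pm R_j/2$ for $j=a,b$. Here $R_j$ is the complex dipole vector or its conjugate, according to the species. Rescaling $u=\kappa|r_a|^2$ shows that the same integral is $\lesssim|r_a|^{-4}(1+|r_b|)^{-3}$.

The term $(v'-v)r_a$ in Eq. (B.4) would integrate to zero if the kernels were independent of $v,v'$. Their relative variation is $O(\kappa/w)=O(|r_a|^{-2})$, so this term is suppressed by $1/|r_a|$ relative to the rest. Thus

$$
|P|\lesssim|r_a|^{-4}(1+|r_b|)^{-3}.
\tag{B.5}
$$

With the symmetry $a\leftrightarrow b$, these bounds show that $P$ is square integrable and that $|I(\vec\delta)|\lesssim(1+|\vec\delta|)^{-4}$. The integrals in Eqs. (4.13) and (4.14) therefore converge.

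In the terms proportional to $R_a$ we use $\int Dv=\pi$ and $\int Dv\,v=\pi/2$. With $w_\pm=|r_{b\pm}|^2+u$, we find

$$
\lim_{|r_a|\to\infty}|r_a|^4P=\frac{\pi^2R_a}4\int_0^\infty u\,du\,\big[r_{b+}k_2(w_+)k_1(w_-)-r_{b-}k_2(w_-)k_1(w_+)\big].
$$

By Eq. (B.5) this limit can be integrated over $r_b$, and the two terms contribute equally. The region where $b$ is far from the dipole and $a$ is near it doubles the result. Hence $|\vec\delta|^4I\to\pi^2R_aR_b\,J$, where

$$
R_b\,J=\int_0^\infty u\,du\int d^2r\;r\,k_2(|r|^2+u)\,k_1(|r-R_b|^2+u).
\tag{B.6}
$$

The component of the integral perpendicular to $R_b$ vanishes by symmetry. For the parallel component, pair each $r$ with its mirror image in the line through the origin perpendicular to $R_b$. Since $k_1$ is strictly decreasing, the point nearer to $R_b$ has the larger weight. So $J>0$ for every dipole size. Expanding to first order in $R_b$,

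$$
J(0)=-\frac\pi6\int_0^\infty dw\,w^3k_2k_1'=\frac\pi{12}\int_0^\infty dw\,\frac{(1+2w)(1+4w)}{(1+w)^4}=\frac\pi3 .
$$

For opposite species $R_aR_b=R^2$, which gives Eq. (4.15).
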